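\documentclass{amsart}
\usepackage[utf8]{inputenc}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath, amsfonts, amsthm}
\usepackage{hyperref}

\theoremstyle{definition}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{df}[thm]{Definition}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{rem}[thm]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Var}{\mathrm{Var}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\W}{\mathcal{W}}

\numberwithin{equation}{section}

\begin{document}

\title{An elementary proof of universality for the corners of orbital beta processes}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
The orbital beta process extends to all $\beta>0$ the joint law of the eigenvalues of the corners of an invariant random matrix with prescribed spectrum.
Cuenca proved that its lowest $m$ levels converge, after rescaling, to the Gaussian beta corners process.
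We give a short, self-contained proof that uses no Bessel functions, Jack polynomials or Dunkl transform.
Each symmetric moment of the $m$-th level is a polynomial in the power sums of the top level, and Minkowski's inequality shows that its coefficients are bounded.
The coefficients never have to be computed: one only compares the given top level with a Gaussian one.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Preface}

Conjugate a real diagonal $N\times N$ matrix by a Haar-distributed orthogonal, unitary or symplectic matrix, and record the eigenvalues of all the top-left corners.
They form an interlacing triangular array.
Its density depends on the base field only through the number $\theta=\beta/2\in\{\frac12,1,2\}$, and the formula makes sense for every $\theta>0$; see \cite{N}.
The resulting random array is the \textit{orbital beta process}.

Cuenca \cite{Cu} showed that, for large $N$, the lowest levels of the array remember only the mean and the variance of the top level, and are asymptotically Gaussian.
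For general $\theta$ there is no underlying matrix, and the proofs known to us replace Fourier analysis on matrices by the theory of multivariate Bessel functions.
This article proves the same theorem, for all $\theta>0$, from the method of moments and the first properties of symmetric polynomials.

\subsection{Orbital beta processes}

Fix $\theta>0$. Let $\PP_n$ be the set of strictly decreasing real $n$-tuples.
For $b\in\PP_n$ and $x\in\PP_{n-1}$, write $x\prec b$ if $b_1>x_1>b_2>\dots>x_{n-1}>b_n$. Put
$$\Delta(x):=\prod_{i<j}|x_i-x_j|,\qquad \Pi(b,x):=\prod_{i,j}|b_i-x_j|,\qquad p_k(x):=\sum_i x_i^k.$$

\begin{df}\label{df:orbital}
The \textit{orbital beta process with top level} $a\in\PP_N$ is the random array $a^{(1)}\prec\dots\prec a^{(N-1)}\prec a^{(N)}=a$ with density proportional to
\begin{equation}\label{eq:orbital}
\prod_{k=1}^{N-1}\Delta(a^{(k)})^{2-2\theta}\,\Pi(a^{(k+1)},a^{(k)})^{\theta-1}.
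\end{equation}
\end{df}

\subsection{Main result}

We first introduce the limit and the admissible top levels.

\begin{df}\label{df:gaussian}
The \textit{Gaussian beta ensemble of rank} $m$ is the law on $\PP_m$ with density proportional to $\Delta(x)^{2\theta}e^{-\theta p_2(x)/2}$.
The \textit{Gaussian beta corners process with $m$ levels} is the random array $g^{(1)}\prec\dots\prec g^{(m)}$ with density proportional to
\begin{equation}\label{eq:gaussian}
\Delta(g^{(m)})\,e^{-\theta p_2(g^{(m)})/2}\prod_{k=1}^{m-1}\Delta(g^{(k)})^{2-2\theta}\,\Pi(g^{(k+1)},g^{(k)})^{\theta-1}.
\end{equation}
\end{df}

\begin{df}\label{df:regular}
A sequence $\{a(N)\in\PP_N\}_{N\geq1}$ is \textit{regular}, with \textit{limiting measure} $\mu$, if $\max_i|a(N)_i|=O(N)$ and the measures $\mu_N:=\frac1N\sum_{i=1}^N\delta_{a(N)_i/N}$ converge weakly to $\mu$.
\end{df}

We write $\E[\mu]$ and $\Var[\mu]$ for the mean and variance of a measure $\mu$.
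The next statement combines the main theorem of \cite{Cu} with its multilevel extension (Theorems 1.5 and 2.5 there).
The assumption $\Var[\mu]>0$ is implicit in \cite{Cu}, as the normalization requires it.

\begin{thm}\label{thm:main}
Let $m\geq1$, and let $\{a(N)\}_{N\geq1}$ be regular with limiting measure $\mu$, where $\Var[\mu]>0$.
Let $a^{(k,N)}$ be the $k$-th level of the orbital beta process with top level $a(N)$.
Then, as $N\to\infty$, the arrays
\begin{equation}\label{eq:rescaled}
\left(\frac{a_i^{(k,N)}-N\E[\mu_N]}{\sqrt{N\Var[\mu]}}\right)_{1\leq i\leq k\leq m}
\end{equation}
converge weakly to the Gaussian beta corners process with $m$ levels.
In particular, their $m$-th levels converge weakly to the Gaussian beta ensemble of rank $m$.
\end{thm}

The proof also works under a weaker hypothesis of Lindeberg type, and it gives a rate for the moments; see Remark \ref{rem:lindeberg}.

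\subsection{Methodology}

Each level of the process consists of the roots of a random polynomial built from the level above.
It follows that, for a symmetric homogeneous polynomial $f$, the expectation of $f(a^{(m)})$ is a symmetric homogeneous polynomial in the top level $a$. We expand it in products of power sums:
$$\E_a\big[f(a^{(m)})\big]=\sum_{\lambda}c_\lambda(N)\,p_\lambda(a/N).$$
The key point is that the coefficients are bounded in $N$.
A polynomial identity can be tested on any convenient set, so we test this one on nonnegative top levels with few nonzero entries.
These are very unlike the top levels of the theorem, but for them the left side is controlled by the sum of the $m$-th level, which Minkowski's inequality bounds at once.

Once the coefficients are bounded, two top levels with asymptotically equal power sums give asymptotically equal moments at level $m$.
The rescaled top level of Theorem \ref{thm:main} has the same limiting power sums as the Gaussian beta ensemble of rank $N$.
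For the latter, level $m$ is exactly Gaussian, and the theorem follows.

\subsection{Related literature}

The proof in \cite{Cu} obtains a contour integral and a Pieri-type integral formula for multivariate Bessel functions as limits of formulas for Jack polynomials.
It then applies steepest descent, an induction on $m$, and the inversion theorem for the Dunkl transform.
Assiotis and Najnudel \cite{AN} later classified all limits of orbital beta processes, and Theorem \ref{thm:main} is a Gaussian case of their results.
They use the same random polynomials as we do, but rely on Bessel functions and the Dunkl transform to recover the array from its ``diagonal entries''.
Brennecken and R\"osler \cite{BR} derived the corresponding limits of Bessel functions from their series in Jack polynomials; see also \cite{Y}.
We treat neither the non-Gaussian limits nor the asymptotics of Bessel functions.

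The work closest in spirit is the moment method of Olshanski and Vershik \cite{OV} for $\theta=1$, which \cite{BR} extends to all $\theta$.
The idea of controlling the limit through the power sums of $a/N$ comes from there.
Our Proposition \ref{prop:orbital} could also be deduced from the integral formula for Jack polynomials of Okounkov and Olshanski \cite[Section 6]{OO}, and the Gaussian averages of Jack polynomials are known \cite{Ok}.
What we add is the elementary bound on the coefficients, which together with the Gaussian comparison makes all these formulas unnecessary.

For $\theta\in\{\frac12,1\}$, E.~Meckes and M.~Meckes \cite{MM} obtained quantitative Gaussian approximations of the matrix corners by Stein's method.
For $\theta=\infty$ the process degenerates to repeated differentiation of a polynomial, and the limit is a Hermite polynomial \cite{HS}, \cite{COR}.

Our remaining tools are standard.
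Lemma \ref{lem:DA} goes back to Dixon \cite{D} and Anderson \cite{A}; for it and for Lemma \ref{lem:consistent}, see \cite[Chapter 4]{F}, \cite{FR} and \cite{N}.
Proposition \ref{prop:gaussian} uses the usual loop equations, as in \cite{J}.
The symmetrization in Step 3 of Section \ref{sec:proof} appears, for example, in \cite{RS}.

\subsection{Organization of the article}

Section \ref{sec:chain} realizes both processes by one Markov chain.
Section \ref{sec:observables} contains the two moment estimates, and Section \ref{sec:proof} deduces Theorem \ref{thm:main}.
For completeness, Section \ref{sec:classical} proves the two classical lemmas stated in Section \ref{sec:chain}.

\subsection{Notation}

\begin{itemize}
\item $\W_n$ is the closure of $\PP_n$, that is, the set of weakly decreasing real $n$-tuples.
\item $(t)_d:=t(t+1)\cdots(t+d-1)$.
\item $\lambda\vdash d$ means that $\lambda$ is a partition of $d$ into positive parts $\lambda_1,\lambda_2,\dots$, and $p_\lambda:=p_{\lambda_1}p_{\lambda_2}\cdots$.
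Whenever $n\geq d$, the $p_\lambda$ with $\lambda\vdash d$ form a basis of the symmetric homogeneous polynomials of degree $d$ in $n$ variables \cite[I.2]{M}.
\item $\gamma_\lambda:=1$ if every part of $\lambda$ equals $2$, and $\gamma_\lambda:=0$ otherwise. For the empty partition, $p_\emptyset=\gamma_\emptyset=1$.
\end{itemize}

\section{Orbital beta processes as Markov chains}\label{sec:chain}

Let $n\geq2$. For $b\in\R^n$ and $w\in[0,1]^n$ with $\sum_iw_i=1$, consider the monic polynomial
\begin{equation}\label{eq:Q}
Q_{b,w}(z):=\sum_{i=1}^n w_i\prod_{j\neq i}(z-b_j).
\end{equation}
If $b\in\PP_n$ and all $w_i>0$, the values $Q_{b,w}(b_i)$ alternate in sign, so the $n-1$ roots are real and interlace with $b$.
By relabeling and continuity, for every $(b,w)$ the roots lie in $[\min_ib_i,\max_ib_i]$.
Let $R(b,w)\in\W_{n-1}$ be the list of roots.
The map $R$ is continuous, and it commutes with applying an increasing affine map to all the entries.

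A \textit{Dirichlet vector} of length $n$ is a random $w$ as above with density $\frac{\Gamma(n\theta)}{\Gamma(\theta)^n}\prod_{i=1}^nw_i^{\theta-1}$ with respect to $dw_1\cdots dw_{n-1}$.
Its entries are exchangeable, and $1-w_i$ has the beta distribution with parameters $(n-1)\theta$ and $\theta$. Hence
\begin{equation}\label{eq:beta}
\E\big[(1-w_i)^d\big]=\frac{((n-1)\theta)_d}{(n\theta)_d}.
\end{equation}

\begin{lem}\label{lem:DA}
If $b\in\PP_n$ and $w$ is a Dirichlet vector, then $R(b,w)$ has the density
\begin{equation}\label{eq:DA}
\frac{\Gamma(n\theta)}{\Gamma(\theta)^n}\,\Delta(b)^{1-2\theta}\,\Delta(x)\,\Pi(b,x)^{\theta-1},\qquad x\prec b.
\end{equation}
\end{lem}

\begin{lem}\label{lem:consistent}
If $b$ is distributed by the Gaussian beta ensemble of rank $n$ and $w$ is an independent Dirichlet vector, then $R(b,w)$ is distributed by the Gaussian beta ensemble of rank $n-1$.
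\end{lem}

Take independent Dirichlet vectors $w^{(n)}$ of length $n$. For \textit{any} $a\in\R^N$, define
\begin{equation}\label{eq:chain}
a^{(N)}:=a,\qquad a^{(n-1)}:=R(a^{(n)},w^{(n)}),\quad n=N,\dots,2,
\end{equation}
and denote the corresponding expectation by $\E_a$.
For $a\in\PP_N$, the product of the densities \eqref{eq:DA} is proportional to \eqref{eq:orbital}, so \eqref{eq:chain} is the orbital beta process.

We may also start the chain from an independent sample $g^{(N)}$ of the Gaussian beta ensemble of rank $N$.
By Lemma \ref{lem:consistent}, each level $g^{(m)}$ is then distributed by the Gaussian beta ensemble of rank $m$.
Multiplying its density by the densities \eqref{eq:DA} gives \eqref{eq:gaussian}, so $(g^{(1)},\dots,g^{(m)})$ is the Gaussian beta corners process.

\section{Observables for the orbital beta process and the Gaussian beta ensemble}\label{sec:observables}

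\begin{prop}\label{prop:orbital}
Let $f$ be a symmetric homogeneous polynomial of degree $d\geq1$ in $m$ variables.
For each $N>\max(m,d)$ there are numbers $c_\lambda(N)$ such that
\begin{equation}\label{eq:expansion}
\E_a\big[f(a^{(m)})\big]=\sum_{\lambda\vdash d}c_\lambda(N)\,p_\lambda(a/N)\qquad\text{for all }a\in\R^N.
\end{equation}
Moreover, $\sup_N|c_\lambda(N)|<\infty$ for each $\lambda$.
\end{prop}

\begin{proof}
\textit{Step 1.}
Let $h$ be a symmetric homogeneous polynomial of degree $d$ in $n-1$ variables.
The $r$-th elementary symmetric polynomial of $R(b,w)$ is, up to sign, the coefficient of $z^{n-1-r}$ in \eqref{eq:Q}.
It is therefore a polynomial in $(b,w)$, homogeneous of degree $r$ in $b$.
Since $h$ is a polynomial in the elementary symmetric polynomials, $h(R(b,w))$ is a polynomial in $(b,w)$, homogeneous of degree $d$ in $b$.
Its average over a Dirichlet vector $w$ is symmetric in $b$, because $w$ is exchangeable.

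Applying this for $n=m+1,\dots,N$, we see that $\E_a[f(a^{(m)})]$ is a symmetric homogeneous polynomial of degree $d$ in $a$. This gives \eqref{eq:expansion}.

\smallskip

\textit{Step 2.}
If $b\in[0,\infty)^n$, then $R(b,w)$ has nonnegative entries, and by \eqref{eq:Q} their sum is $\sum_i(1-w_i)b_i$.
Minkowski's inequality in $L^d$ and \eqref{eq:beta} give
$$\E\big[p_1(R(b,w))^d\big]\leq\frac{((n-1)\theta)_d}{(n\theta)_d}\,p_1(b)^d.$$
These factors telescope along the chain. Thus, for $a\in[0,\infty)^N$,
$$\E_a\big[p_1(a^{(m)})^d\big]\leq\frac{(m\theta)_d}{(N\theta)_d}\,p_1(a)^d\leq\frac{(m\theta)_d}{\theta^d}\,p_1(a/N)^d.$$
On $[0,\infty)^m$, every monomial of $f$ is at most $p_1^d$. So there is $C=C(f,\theta)$ such that
\begin{equation}\label{eq:positive}
\big|\E_a\big[f(a^{(m)})\big]\big|\leq C\,p_1(a/N)^d\qquad\text{for all }a\in[0,\infty)^N.
\end{equation}

\smallskip

\textit{Step 3.}
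Take $a=(Nu_1,\dots,Nu_d,0,\dots,0)$ with $u\in[0,1]^d$. Then \eqref{eq:expansion} and \eqref{eq:positive} give
$$\max_{u\in[0,1]^d}\Big|\sum_{\lambda\vdash d}c_\lambda(N)\,p_\lambda(u)\Big|\leq Cd^d.$$
The $p_\lambda$, $\lambda\vdash d$, are linearly independent in $d$ variables.
The left side is therefore a norm of the vector $(c_\lambda(N))_{\lambda\vdash d}$, and this norm does not depend on $N$.
All norms on a finite-dimensional space are equivalent, so the coefficients are bounded.
\end{proof}

\begin{prop}\label{prop:gaussian}
Let $g^{(N)}$ be distributed by the Gaussian beta ensemble of rank $N$. For every partition $\lambda$,
$$\E\big[p_\lambda(g^{(N)}/N)\big]=\gamma_\lambda+O(1/N),\qquad N\to\infty.$$
\end{prop}

\begin{proof}
As $p_\lambda$ is symmetric, we may compute with the probability density $\rho\propto\Delta(x)^{2\theta}e^{-\theta p_2(x)/2}$ on all of $\R^N$.
Since $\theta>0$, it is absolutely continuous in each variable, and
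$$\partial_i\rho=\theta\Big(\sum_{j\neq i}\frac{2}{x_i-x_j}-x_i\Big)\rho,$$
where each term is integrable against polynomials.

We use induction on $d$, where $\lambda\vdash d$. The case $d=0$ is trivial.
Otherwise write $p_\lambda=p_kp_\nu$, where $k$ is a part of $\lambda$, and set $p_0:=N$.
Expanding $\sum_i\int\partial_i(x_i^{k-1}p_\nu\,\rho)\,dx=0$ and using
$$\sum_{i\neq j}\frac{2x_i^{k-1}}{x_i-x_j}=\sum_{i\neq j}\frac{x_i^{k-1}-x_j^{k-1}}{x_i-x_j}=\sum_{r=0}^{k-2}p_rp_{k-2-r}-(k-1)p_{k-2},$$
we obtain
$$\E[p_\lambda]=\E\Big[p_\nu\sum_{r=0}^{k-2}p_rp_{k-2-r}+\frac{1-\theta}{\theta}(k-1)\,p_{k-2}\,p_\nu+\frac1\theta\sum_j\nu_j\,p_{\nu_j+k-2}\prod_{l\neq j}p_{\nu_l}\Big].$$
The first two terms are absent when $k=1$.

Each summand on the right is a constant times $p_0^s\,p_\kappa$ with $\kappa\vdash d-2$. By induction, its expectation is $O(N^{s+d-2})$.
We have $s\leq1$ except in the summand $p_0^2\,p_\nu$, which is present exactly when $k=2$. Therefore
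$$N^{-d}\,\E[p_\lambda]=\mathbf{1}_{\{k=2\}}\,N^{-(d-2)}\,\E[p_\nu]+O(1/N)=\gamma_\lambda+O(1/N).\qedhere$$
\end{proof}

\section{Proof of the main theorem}\label{sec:proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
\textit{Step 1.}
Define $b=b(N)\in\PP_N$ and $u=u(N)$ by
$$b_i:=\frac{a(N)_i-N\E[\mu_N]}{\sqrt{N\Var[\mu]}},\qquad u:=b/N.$$
Since $R$ commutes with increasing affine maps, \eqref{eq:rescaled} has the law of the levels $b^{(1)},\dots,b^{(m)}$ of the chain started from $b$.
The measures $\mu_N$ converge weakly and are supported in a common compact set, so $p_2(u)=\Var[\mu_N]/\Var[\mu]\to1$. Also $\max_i|u_i|=O(N^{-1/2})$. Thus
\begin{equation}\label{eq:hyp}
p_1(u)=0,\qquad p_2(u)\to1,\qquad \max_i|u_i|\to0.
\end{equation}
For $k\geq3$ we get $|p_k(u)|\leq p_2(u)\max_i|u_i|^{k-2}\to0$. Hence $p_\lambda(u)\to\gamma_\lambda$ for every $\lambda$.

\smallskip

\textit{Step 2.}
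Let $f$ be a symmetric homogeneous polynomial of degree $d\geq1$ in $m$ variables.
Apply \eqref{eq:expansion} once with top level $b$, and once conditionally on the Gaussian top level $g^{(N)}$. Subtracting,
\begin{equation}\label{eq:compare}
\E\big[f(b^{(m)})\big]-\E\big[f(g^{(m)})\big]=\sum_{\lambda\vdash d}c_\lambda(N)\Big(p_\lambda(u)-\E\big[p_\lambda(g^{(N)}/N)\big]\Big).
\end{equation}
The coefficients are bounded by Proposition \ref{prop:orbital}.
The differences in parentheses tend to zero by Step 1 and Proposition \ref{prop:gaussian}.
The law of $g^{(m)}$ does not depend on $N$, so $\E[f(b^{(m)})]\to\E[f(g^{(m)})]$.

\smallskip

\textit{Step 3.}
Let $X_N$ and $X$ be obtained from $b^{(m)}$ and $g^{(m)}$ by permuting the entries uniformly at random.
The expectation of a monomial in $X_N$ is the expectation of its symmetrization in $b^{(m)}$, and likewise for $X$.
By Step 2, all joint moments of $X_N$ converge to those of $X$.

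The density of $X$ has Gaussian tails. So, for each $t\in\R^m$, the variable $\langle t,X\rangle$ has a finite moment generating function and is determined by its moments.
The method of moments gives $\langle t,X_N\rangle\to\langle t,X\rangle$ in law, and the Cram\'er--Wold theorem gives $X_N\to X$ in law \cite[Theorems 30.1, 30.2 and 29.4]{B}.
Sorting is continuous, so $b^{(m)}\to g^{(m)}$ in law.

\smallskip

\textit{Step 4.}
By \eqref{eq:chain}, the array $(b^{(1)},\dots,b^{(m)})$ is a fixed continuous function of $b^{(m)}$ and of the vectors $w^{(2)},\dots,w^{(m)}$, which are independent of $b^{(m)}$.
The same function, with $g^{(m)}$ in place of $b^{(m)}$, produces the Gaussian beta corners process.
The continuous mapping theorem completes the proof.
\end{proof}

\begin{rem}\label{rem:lindeberg}
Regularity was used only to obtain \eqref{eq:hyp}.
Let $a(N)\in\PP_N$ be any sequence, let $\bar a_N$ be the average of the entries of $a(N)$, and replace $\Var[\mu]$ by $\Var[\mu_N]$ in \eqref{eq:rescaled}.
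Then $p_1(u)=0$ and $p_2(u)=1$, so the conclusion of Theorem \ref{thm:main} holds as soon as
$$\varepsilon_N:=\max_i|u_i|=\frac{\max_i|a(N)_i-\bar a_N|}{\big(\sum_i(a(N)_i-\bar a_N)^2\big)^{1/2}}\longrightarrow0.$$
Moreover, $|p_\lambda(u)-\gamma_\lambda|\leq\varepsilon_N$ and $1/N\leq\varepsilon_N$, so the difference \eqref{eq:compare} is $O(\varepsilon_N)$.
For regular sequences with $\Var[\mu]>0$, this is $O(N^{-1/2})$.
\end{rem}

\section{Proof of the lemmas in Section \ref{sec:chain}}\label{sec:classical}

Both lemmas are classical changes of variables.
For $x\in\PP_k$, put $\chi_x(z):=\prod_{i=1}^k(z-x_i)$, so that $\prod_i|\chi_x'(x_i)|=\Delta(x)^2$.
We use two Vandermonde determinants, both taken in absolute value.
The map from $x$ to the $k$ non-leading coefficients of $\chi_x$ has Jacobian $\Delta(x)$.
The map from the $k$ lowest coefficients of a polynomial to its values at $y_1,\dots,y_k$, the other coefficients being fixed, has Jacobian $\Delta(y)$.

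\begin{proof}[Proof of Lemma \ref{lem:DA}]
If $x=R(b,w)$, then evaluating \eqref{eq:Q} at $b_i$ gives
$$w_i=\chi_x(b_i)/\chi_b'(b_i),\qquad i=1,\dots,n.$$
Conversely, for any $x\prec b$ these ratios are positive.
Lagrange interpolation gives $\chi_x=Q_{b,w}$, and comparing leading coefficients gives $\sum_iw_i=1$.
So $x\mapsto w$ is a bijection from $\{x:x\prec b\}$ onto the open simplex.

With $\hat b:=(b_1,\dots,b_{n-1})$, we have $\prod_{i<n}|\chi_b'(b_i)|=\Delta(\hat b)\Delta(b)$. Hence
$$dw_1\cdots dw_{n-1}=\frac{\Delta(x)\Delta(\hat b)}{\Delta(\hat b)\Delta(b)}\,dx=\frac{\Delta(x)}{\Delta(b)}\,dx,\qquad \prod_{i=1}^nw_i=\frac{\Pi(b,x)}{\Delta(b)^2}.$$
Substituting into the Dirichlet density gives \eqref{eq:DA}.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:consistent}]
By Lemma \ref{lem:DA}, the density of $R(b,w)$ at $x\in\PP_{n-1}$ is proportional to
$$I(x):=\Delta(x)\int_{b\succ x}\Delta(b)\,\Pi(b,x)^{\theta-1}e^{-\theta p_2(b)/2}\,db.$$
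Fix $x$, and define $t$ and $\xi_1,\dots,\xi_{n-1}$ by the partial fraction expansion
\begin{equation}\label{eq:partial}
\frac{\chi_b(z)}{\chi_x(z)}=z-t-\sum_{j=1}^{n-1}\frac{\xi_j}{z-x_j},\qquad \xi_j=-\frac{\chi_b(x_j)}{\chi_x'(x_j)}.
\end{equation}
Interlacing makes every $\xi_j$ positive.
Conversely, if every $\xi_j$ is positive, the right side of the expansion increases from $-\infty$ to $+\infty$ on each of the $n$ intervals cut out by $x$, so its zeros form a tuple $b\succ x$.
Thus $b\mapsto(t,\xi)$ is a bijection from $\{b:b\succ x\}$ onto $\R\times(0,\infty)^{n-1}$.

Divide \eqref{eq:partial} by $z$, take logarithms, and compare the coefficients of $z^{-1}$ and $z^{-2}$ at infinity:
$$t=p_1(b)-p_1(x),\qquad p_2(b)=p_2(x)+t^2+2\sum_j\xi_j.$$
Up to a sign and an additive constant, $t$ is the coefficient of $z^{n-1}$ in $\chi_b$. Hence
$$dt\,d\xi=\frac{\Delta(b)\Delta(x)}{\Delta(x)^2}\,db=\frac{\Delta(b)}{\Delta(x)}\,db,\qquad \prod_j\xi_j=\frac{\Pi(b,x)}{\Delta(x)^2}.$$
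It follows that
$$I(x)=\Delta(x)^{2\theta}e^{-\theta p_2(x)/2}\int_\R e^{-\theta t^2/2}\,dt\,\Big(\int_0^\infty s^{\theta-1}e^{-\theta s}\,ds\Big)^{n-1},$$
which is proportional to the density of the Gaussian beta ensemble of rank $n-1$.
\end{proof}

\end{document}
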